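\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\title{Covariate adjustment and calibration of distribution-free prediction sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\etal}{\textit{et al.}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\sd}{\mathrm{sd}}
\newtheorem{result}{Result}

\begin{document}
\maketitle

\begin{abstract}
Split conformal prediction sets have correct average coverage for every distribution, but when labelled observations are scarce their realised coverage and size are unstable. Recent methods reduce this instability using unlabelled or synthetic data, with coverage guarantees that are approximate or asymptotic. We show that unlabelled data can be used with no loss of validity. Replacing the nominal level by an average of model based predictions gives coverage exactly equal to the nominal level, at every sample size and however badly the model is misspecified. We give a finite sample bound for the variance of the resulting conditional coverage, and a version which attains the semiparametric bound for every distribution with a continuous score. We then find the smallest expected size that any distribution-free procedure can achieve, including the exact constant in the term of order $1/n$. This bound holds at each individual distribution satisfying mild conditions, even for procedures which are told that distribution. Our procedure attains it when the score is correctly specified, and synthetic data cannot lower it.
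\end{abstract}

\section{Introduction}
Prediction sets are commonly built by fitting a model and then calibrating it on $n$ further labelled observations. Split conformal prediction \cite{Papadopoulos,Vovk2005} does this so that a new outcome is covered with probability $1-\alpha$, whatever the distribution of the data. This probability is an average over calibration samples. The coverage obtained from the sample actually in hand has variance close to $\alpha(1-\alpha)/n$ \cite{Vovk2012}, and this variability also inflates the expected size of the sets.

Outcomes are often expensive while covariates are cheap, and several authors have tried to exploit this. Zhou \etal{} \cite{Zhou} impute scores for unlabelled observations, and their coverage guarantee contains a bias term which depends on the quality of the imputation. Bashari \etal{} \cite{Bashari} ask whether synthetic data can improve efficiency with a guarantee that holds for every generator. They obtain worst case coverage bounds, which in general lie on either side of the nominal level. Einbinder \etal{} \cite{Einbinder} use imputed labels to obtain guarantees of a different kind, which hold with high probability.

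The work closest to ours is that of Wang \etal{} \cite{Wang}, who reweight the calibration scores to match moments of the pooled covariates. They derive the limiting distributions of the conditional coverage and of the set size, and show how to choose and learn the moment function. That unlabelled data can reduce the asymptotic variance is thus already known. However, the rank argument behind conformal prediction does not apply to a weighted quantile of this kind, and we show by example that such a quantile can undercover by an amount of order $1/n$. This matters because the possible saving in expected size is itself of order $1/n$, so that a coverage error of this order can imitate it.

To our knowledge, two questions therefore remain open. Can the variance reduction be had while keeping the finite sample, distribution-free guarantee? And among all procedures with that guarantee, how much can auxiliary data help? Existing results on optimality and efficiency \cite{Burnaev,Hoff,Tibshirani} concern labelled data only. In this paper we answer both questions.

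Our construction belongs to a long tradition of adding to an estimator a model based term which has mean zero by design \cite{Robins,Zhang2008}. Survey statisticians have used auxiliary variables in this way to estimate distribution functions and quantiles \cite{Rao}, including by shifting the level of a sample quantile \cite{Kuk}. Data dependent conformal levels have been used for other purposes \cite{Cherian}. Our lower bounds use the two point method of Chapman and Robbins \cite{Chapman} and Brown and Low \cite{Brown}.

Section \ref{unadj} recalls calibration without covariate adjustment. Section \ref{adj} introduces the adjusted prediction set, and gives its coverage and variance. In Section \ref{pilot} we remove the need for a good working model. In Section \ref{limits} we obtain lower bounds for all valid procedures, and show that they are attained. Section \ref{examples} contains two worked examples and Section \ref{discussion} a discussion. Proofs are in the appendices.

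\section{Calibration ignoring covariates}
\label{unadj}
Let $X$ denote covariates and $Y$ an outcome, each taking values in a standard Borel space. Let $s(x,y)\in(-\infty,\infty]$ be a score function, fixed in advance, with large values indicating an implausible outcome. Write $\tau=1-\alpha\in(0,1)$. We have three groups of units:
\begin{itemize}
\item $n\geq 1$ calibration units $1,\dots,n$, on which $X_i$ and $Y_i$ are observed;
\item a test unit $m=n+1$, whose outcome is to be predicted from $X_m$;
\item $N\geq 0$ unlabelled units $m+1,\dots,M$, where $M=m+N$, on which only $X_j$ is observed.
\end{itemize}
Let $S_i=s(X_i,Y_i)$, and let $U$ be an independent uniform variable on $(0,1)$. The smoothed rank of a candidate outcome $y$ is
\[
R(y)=\#\{i\leq n:S_i<s(X_m,y)\}+U\,[\,1+\#\{i\leq n:S_i=s(X_m,y)\}\,].
\]
The split conformal set is $\{y:R(y)\leq m\tau\}$, and it covers $Y_m$ with probability exactly $\tau$ \cite{Vovk2005}.

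When we discuss variances and sizes, we assume that the units are independent draws from a distribution $P$, under which $S=s(X,Y)$ is finite and has a continuous distribution function $F$. We let $q=F^{-1}(\tau)$, and call $\{y:s(x,y)\leq q\}$ the oracle set. The \emph{conditional coverage} $C$ of a procedure is the probability that it covers $Y_m$, given the calibration and unlabelled data.

The oracle set need not have the same coverage at every covariate value. Let
\begin{equation}
g(x)=P(S\leq q\mid X=x),\qquad V(\gamma)=E[g(X)\{1-g(X)\}]+\gamma\,\Var\{g(X)\}.
\label{V}
\end{equation}
Then $E\{g(X)\}=\tau$ and $V(1)=\tau(1-\tau)$. The quantity $V(\gamma)$ is the familiar semiparametric bound for estimating $F(q)$ when a fraction $\gamma$ of the units is labelled \cite{Zhang2019,Chakrabortty}. Split conformal prediction has $n\Var(C)\to V(1)$. Part of this variance arises only because the calibration sample may happen to contain too many, or too few, units which are hard to cover.

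\section{Covariate adjusted calibration}
\label{adj}

\subsection{Working model specification}
Let $H(t\mid x)$ be a working model for the distribution function of $S$ given $X=x$. It is fixed in advance and need not be correct. It will often come from the same fitted model as the score. To allow for jumps, as arise in classification, we write
\[
H_{t,w}(x)=(1-w)H(t-\mid x)+wH(t\mid x),\qquad t\in\mathbb{R},\ w\in[0,1].
\]
Any two of these functions are ordered, in that one is at least as large as the other at every $x$.

A single prediction $h(x)\in[0,1]$ of $g(x)$ also defines a working model, namely the distribution with mass $h(x)$ at $0$ and mass $1-h(x)$ at $1$.

\subsection{Construction of the prediction set}
We first standardise the working model to the covariates of all $M$ units. Let $\hat t$ be the smallest $t$ with $M^{-1}\sum_{j\leq M}H(t\mid X_j)\geq\tau$. Choose $\hat w$ so that the fitted values $p_j=H_{\hat t,\hat w}(X_j)$ satisfy
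\begin{equation}
M^{-1}\sum_{j=1}^{M}p_j=\tau,
\label{balance}
\end{equation}
taking $\hat w=1$ if there is no jump at $\hat t$. We then add up the fitted values over the calibration and test units only, and use this total in place of $m\tau$:
\begin{equation}
K=\sum_{i=1}^{m}p_i,\qquad \hat\Gamma=\{y:R(y)\leq K\}.
\label{set}
\end{equation}
Thus $K$ is the number of these $m$ units which the model expects the oracle set to cover. If the calibration units look unusually hard to cover, $K$ is smaller than $m\tau$.

The value of $K$ always lies in $[0,m]$ and does not depend on $y$, so no refitting is needed. It is nondecreasing in $\tau$, so the sets for different levels are nested. If $N=0$, or if $H$ does not depend on $x$, we recover split conformal prediction.

\subsection{Validity}
The adjustment $K-m\tau$ has mean zero because the calibration units are a random subset of the pool. It also treats the calibration and test units symmetrically. In Appendix \ref{appvalid} we show that these two facts suffice.

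\begin{result}
\label{rvalid}
If $(X_1,Y_1),\dots,(X_M,Y_M)$ are exchangeable, then $\Pr(Y_m\in\hat\Gamma)=\tau$. This holds for every $n$, $N$, score function and working model.
\end{result}

\subsection{Variance}
The quality of the working model affects only the variance. Let $e_j=p_j-g(X_j)$, with average $\bar e$ over the $M$ units, and define
\[
W=E\Big\{\frac{1}{M-1}\sum_{j=1}^M(e_j-\bar e)^2\Big\},\qquad
\sigma^2=V(m/M)+(1-m/M)\,W.
\]
The following is proved in Appendices \ref{apporder} and \ref{appvar}. Here and later, $c$ denotes a positive constant which may change from line to line.

\begin{result}
\label{rvar}
For every $n$, $N$, working model and $P$, the conditional coverage of $\hat\Gamma$ has mean $\tau$, and
\begin{equation}
n\,\sd(C)\leq\sigma\sqrt m+c\,\{1+(\sigma\sqrt m)^{3/4}\},
\label{varbound}
\end{equation}
where $c$ is an absolute constant. In particular $n\Var(C)\leq\sigma^2+c\,n^{-1/8}$. Moreover
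\begin{equation}
W\leq 4\inf_{t,w}E|H_{t,w}(X)-g(X)|+M^{-1/2}.
\label{Wbound}
\end{equation}
\end{result}

No density or smoothness condition is involved. Without adjustment $W=\Var\{g(X)\}$, so that $\sigma^2=\tau(1-\tau)$. Adjustment therefore lowers $\sigma^2$ whenever $N>0$ and $W<\Var\{g(X)\}$. If the working model is correct then $H(q\mid x)=g(x)$, and \eqref{Wbound} gives $W\leq M^{-1/2}$.

\section{Adjustment without a reliable working model}
\label{pilot}
A poor working model can increase the variance. To avoid this we may learn the model from a pilot sample, consisting of $n_0$ of the $n$ labelled units, where $n_0\to\infty$ and $n_0/n\to0$.

Fix a nested sequence of finite partitions which generates the $\sigma$-field of the covariate space. Let $\Pi$ move along this sequence as $n_0$ grows, slowly enough that its number of cells satisfies $|\Pi|/n_0\to0$. Let $\tilde q$ be the $\lceil n_0\tau\rceil$th smallest pilot score. Let $h(x)$ be the proportion of pilot units in the cell of $x$ whose score is at most $\tilde q$, with $h(x)=0$ if the cell contains none. We then set the pilot units aside, and apply \eqref{set} to the remaining units with the working model defined by $h$.

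In all asymptotic statements we suppose that $n/(n+N)\to\gamma\in[0,1]$. Appendix \ref{apppilot} proves the following.

\begin{result}
\label{rpilot}
The pilot procedure has coverage exactly $\tau$ under exchangeability. For every $P$ under which the score is continuous, $n\Var(C)\to V(\gamma)$.
\end{result}

The histogram is chosen only to avoid assumptions. Any method for which $E|h(X)-g(X)|\to0$ could be used instead, and the coverage is exact whether or not this convergence holds.

\section{Limits for all valid procedures}
\label{limits}
We now allow an arbitrary procedure. It is described by a measurable function $\varphi(x,y)\in[0,1]$, which also depends on the data, and gives the probability that $y$ is included when the test covariate is $x$. The data consist of the $n$ labelled units, the $N$ unlabelled units, and an independent random element whose law does not vary with the distribution of the units. This last element may contain any amount of synthetic data.

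We call the procedure \emph{valid} if its coverage is at least $\tau$ whenever the units are independent draws from a common distribution. It need not be based on ranks, and it may be tailored to the particular $P$ at which we evaluate it.

\subsection{Conditional coverage}
Let $\varphi^*(x,y)=1\{s(x,y)\leq q\}$. The conditional coverage, and the distance from the oracle set, are
\[
C=\int\varphi\,dP,\qquad A=\int|\varphi-\varphi^*|\,dP.
\]
Write $V_n=V\{n/(n+N)\}$. Appendix \ref{appinfo} establishes a finite sample information inequality.

\begin{result}
\label{rinfo}
For every valid procedure, every $P$ and every $\varepsilon\in(0,1]$,
\begin{equation}
E(C)-\tau+\varepsilon E(A)+\sd(C+\varepsilon A)\,\big\{\exp(n\varepsilon^2V_n)-1\big\}^{1/2}\geq\varepsilon V_n.
\label{info}
\end{equation}
For a sequence of valid procedures with $E(A)\to0$ it follows that:
\begin{itemize}
\item[(a)] if $E(C)=\tau+o(n^{-1/2})$, then $\liminf n\Var(C)\geq V(\gamma)$;
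\item[(b)] in any case, $\liminf nE\{(C-\tau)^2\}\geq V(\gamma)/\mathrm{e}$.
\end{itemize}
\end{result}

Unlike the usual efficiency bounds, these hold at every $P$ and require no regularity of the procedure. The condition $E(A)\to0$ is needed to exclude procedures such as one which ignores the data and, for each test unit, reports the whole outcome space with probability $\tau$ and the empty set otherwise.

\subsection{Expected size}
For expected size we need no condition on the procedure other than validity. Let $\nu$ be a finite measure on the outcome space, such as counting measure in classification. The size of a procedure is
\[
L=\iint\varphi(x,y)\,\nu(dy)\,P_X(dx).
\]
Suppose that under $P$ the outcome has conditional density $f(y\mid x)$ with respect to $\nu$, and take $s=1/f$. The oracle set is then the smallest set with coverage $\tau$ \cite{Sadinle}, and we write $L^*$ for its size. Appendices \ref{applower} and \ref{appupper} prove our main result.

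\begin{result}
\label{rsize}
Suppose that the distribution function $F$ of $1/f(Y\mid X)$ is continuous, and that $F^{-1}$ has derivative $\lambda>0$ at $\tau$. Then every sequence of valid procedures satisfies
\begin{equation}
\liminf_{n\to\infty}\ n\{E(L)-L^*\}\geq\tfrac12\lambda V(\gamma).
\label{price}
\end{equation}
For the adjusted set \eqref{set} with score $1/f$, the limit exists and equals $\frac12\lambda V(\gamma)$. This holds both for the pilot procedure and when the working model is the one implied by $f$.
\end{result}

Thus $\lambda V(\gamma)/(2n)$ is the price of distribution-free validity. It must be paid even by an analyst who has guessed $P$ correctly, and it can be achieved without knowing $P_X$. Split conformal prediction pays $\lambda\tau(1-\tau)/(2n)$, as is seen by taking $N=0$.

\subsection{Synthetic data}
The bound \eqref{price} does not depend on the synthetic data. Suppose that a procedure is valid whatever the relationship between the real and synthetic distributions, which is the requirement formulated in \cite{Bashari}. Fixing the generator and varying the real distribution shows that it is valid in our sense. Result \ref{rsize} therefore applies, even if the generator happens to equal $P$.

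With no real unlabelled data $\gamma=1$, so at this order no such procedure improves on split conformal prediction with the optimal score. Synthetic data can still help to find a good score and working model. Any further gain at order $1/n$ must come from real covariates, or from relaxing the guarantee.

\section{Illustrative examples}
\label{examples}
Suppose that a proportion $\pi\geq\alpha$ of units are hard to predict, and that their scores always exceed those of the remaining easy units. Take $h=1$ for easy units and $h=0$ for hard ones. Let there be $m_h$ hard units among the first $m$, and $M_h$ in the whole pool. When $M_h\geq\alpha M$, the adjustment is simply
\[
m-K=\alpha M\,m_h/M_h.
\]
In words, the $\alpha M$ errors permitted in the pool are shared equally among its hard units. Here $g=1$ for easy units and $g=1-\alpha/\pi$ for hard ones, so
\[
V(\gamma)=(1-\gamma)\,\alpha(1-\alpha/\pi)+\gamma\,\alpha(1-\alpha).
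\]
Table \ref{tab} gives some values. The gain is largest when the errors are concentrated in a small group which the covariates identify.

\begin{table}[ht]
\centering
\caption{The ratio $V(\gamma)/V(1)$ for $\alpha=0.1$, calculated from the formula in the text.}
\label{tab}
\begin{tabular}{lccc}
\hline
 & $\gamma=0.5$ & $\gamma=0.1$ & $\gamma=0$\\
\hline
$\pi=0.5$ & 0.94 & 0.90 & 0.89\\
$\pi=0.2$ & 0.78 & 0.60 & 0.56\\
$\pi=0.125$ & 0.61 & 0.30 & 0.22\\
\hline
\end{tabular}
\end{table}

The same setting shows that reweighting does not preserve validity. Let $n=99$ and $\tau=0.9$, and suppose that $\pi=1/11$ is known. Weight the calibration scores so that the two groups have their population proportions. Take as threshold the weighted quantile at the usual corrected level $(n+1)\tau/n=10/11$. This threshold is the largest easy score.

If there are $n_e$ easy calibration units, the coverage is $(10/11)\,n_e/(n_e+1)$. Averaging over the binomial distribution of $n_e$ gives
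\[
10/11-(1-11^{-100})/100<0.8991.
\]
The weights are undefined if one group is absent, but this has probability below $10^{-4}$. The coverage is therefore below $0.8992$, however that event is handled. The set \eqref{set} has coverage exactly $0.9$.

\section{Discussion}
\label{discussion}
When unlabelled covariates are available, they can be used in calibration without giving up the guarantee which motivates conformal prediction. The only change is to replace $m\tau$ by a sum of fitted probabilities. With a consistent working model, the part of the variance which the covariates explain is multiplied by the labelled fraction $\gamma$. With the optimal score as well, no valid procedure has smaller expected size to order $1/n$.

Result \ref{rvalid} uses only exchangeability, and so applies in other settings. In a completely randomised trial, a prediction set for the outcome under one treatment can use the patients in the other arms as unlabelled units. In a Monte Carlo test, $S$ may be an expensive statistic computed on $n$ simulated datasets, and $X$ a cheap approximation computed on many more. Rejecting when the rank of the observed statistic exceeds $K$ then gives a test of exact level $\alpha$.

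Our results have several limitations. The size bound is shown to be attained only when the score is correct, since otherwise the error in the score generally dominates. It concerns fixed $\alpha$ and large $n$, so it does not address samples for which $n\alpha$ is close to one. There is no gain if $g$ is constant, that is, if the oracle set already has the same coverage at every covariate value. Finally, the unlabelled covariates must come from the same population as the labelled ones.

\appendix

\section{Theory for the adjusted prediction set}

\subsection{Validity}
\label{appvalid}
For $i\leq m$ let
\[
R_i=\#\{l\leq m:S_l<S_i\}+U\,\#\{l\leq m:S_l=S_i\},
\]
so that $R_m=R(Y_m)$. Permuting the first $m$ units leaves $K$ unchanged. By exchangeability, $\Pr(R_i\leq K)$ is therefore the same for all $i\leq m$.

Condition on everything except $U$. Consider a block of $b$ tied scores, with $a$ scores below it. It contributes $b\Pr(a+Ub\leq K)$ to $\sum_i\Pr(R_i\leq K)$, and this is the length of $[a,a+b]\cap[0,K]$. These intervals tile $[0,m]$, so the sum equals $K$. Hence $\Pr(R_m\leq K)=E(K)/m$.

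The pair $(\hat t,\hat w)$ is a symmetric function of $X_1,\dots,X_M$, so all the $p_j$ have the same mean. By \eqref{balance} this mean is $\tau$. Thus $E(K)=m\tau$, which proves Result \ref{rvalid}.

\subsection{Order statistics at a random index}
\label{apporder}
The variables $T_i=F(S_i)$ are independent and uniform, and almost surely $T_i\leq\tau$ if and only if $S_i\leq q$. Let $T_{(r)}$ denote the order statistics of $T_1,\dots,T_n$, with $T_{(r)}=0$ for $r\leq0$ and $T_{(r)}=1$ for $r>n$. Let $G=\#\{i\leq n:T_i\leq\tau\}$, and write $\|\cdot\|_k$ for the $L^k$ norm.

Let $r$ be any random integer, which may depend on the $T_i$ in any way. Put $\xi=n|T_{(r)}-\tau|$ and $J=|r-G|$. We show that
\begin{equation}
\|\xi\|_2\leq\|J\|_2+c\,(1+\|J\|_2^{3/4}).
\label{order}
\end{equation}

For integers $j\geq1$, let $B_j^+$ and $B_j^-$ count the $T_i$, $i\leq n$, in $(\tau,\tau+j/n)$ and $(\tau-j/n,\tau]$ respectively. We use only those intervals which lie within $[0,1]$. Each count is binomial with mean $j$, so by Rosenthal's inequality \cite{Rosenthal} its eighth central moment is at most $cj^4$. Let $Z$ be the largest of the ratios $|B_j^\pm-j|/j^{3/4}$, or zero if there are none. Then
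\[
E(Z^8)\leq c\sum_{j\geq1} j^{-2}\leq c.
\]

Let $j=\lfloor\xi\rfloor$. If $j\geq1$, the corresponding interval lies between $\tau$ and $T_{(r)}$, and so it contains at most $J$ points. Hence $j\leq J+Zj^{3/4}$, and in all cases
\begin{equation}
\xi\leq J+1+Z\xi^{3/4}.
\label{pointwise}
\end{equation}
H\"older's inequality gives $\|Z\xi^{3/4}\|_2\leq\|Z\|_8\|\xi\|_2^{3/4}$. The finite number $u=\|\xi\|_2$ therefore satisfies $u\leq\|J\|_2+1+cu^{3/4}$. Bounding the last term by $u/2$ plus a constant gives $u\leq2\|J\|_2+c$. Substituting this back gives \eqref{order}.

\subsection{Variance}
\label{appvar}
That $E(C)=\tau$ is Result \ref{rvalid}. We prove \eqref{varbound} in three steps, and then prove \eqref{Wbound}.

\emph{Dependence on the test covariate.} Fix the other data. Let $p$ and $p'$ be the fitted functions $H_{\hat t,\hat w}$ obtained with test covariates $x$ and $x'$. They are ordered, say $p\leq p'$. By \eqref{balance}, $K=M\tau-\sum_{j>m}p_j$, and
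\[
0\leq\sum_{j>m}\{p'(X_j)-p(X_j)\}\leq\sum_{j\neq m}\{p'(X_j)-p(X_j)\}=p(x)-p'(x')\leq1.
\]
So changing the test covariate changes $K$ by at most one.

Let $a=\lfloor K\rfloor$ for the realised $X_m$, and put $T^-=T_{(a-1)}$ and $T^+=T_{(a+2)}$. For every test covariate $x$, the cutoff lies in $[a-1,a+2)$. If $F\{s(x,y)\}<T^-$ then $R(y)\leq a-1$, and if $F\{s(x,y)\}>T^+$ then $R(y)\geq a+2$. Therefore
\begin{equation}
1[F\{s(x,y)\}<T^-]\leq\varphi(x,y)\leq1[F\{s(x,y)\}\leq T^+]\qquad\text{for all }x,y.
\label{sandwich}
\end{equation}
With $\Delta=\max(|T^--\tau|,|T^+-\tau|)$, it follows that $|C-\tau|\leq\Delta$ and $A\leq2\Delta$.

\emph{The error in the predicted count.} Write $g_i=g(X_i)$, and let
\[
D=K-\sum_{i\leq m}1(T_i\leq\tau)
=\sum_{i\leq m}\{g_i-1(T_i\leq\tau)\}+\sum_{i\leq m}(e_i-\bar e)+m\bar e.
\]
Given all the covariates, the first term has mean zero and variance $\sum_{i\leq m}g_i(1-g_i)$, while the other two terms are fixed.

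Given only the unordered pool of covariates, the first $m$ are a simple random sample from it. The second term then has mean zero and variance
\[
m\Big(1-\frac mM\Big)\frac{1}{M-1}\sum_{j\leq M}(e_j-\bar e)^2,
\]
while the third term is fixed.

Finally, \eqref{balance} gives $\bar e=\tau-M^{-1}\sum_jg_j$, so the third term has mean square $m^2\Var\{g(X)\}/M$. The three terms are thus orthogonal, and $E(D^2)=m\sigma^2$.

\emph{Combining the two.} Choose $r\in\{a-1,a+2\}$ to attain the maximum in $\Delta$. Since $K-G\in[D,D+1]$, we have $J\leq|D|+3$. Then \eqref{order} gives
\begin{equation}
n\|\Delta\|_2\leq\sigma\sqrt m+c\,\{1+(\sigma\sqrt m)^{3/4}\},
\label{delta}
\end{equation}
which implies \eqref{varbound}. As $W\leq2$, $\sigma$ is bounded, and so $nE(\Delta^2)\leq\sigma^2+cn^{-1/8}$.

\emph{The bound for $W$.} Fix $t$ and $w$, and let $h_j=H_{t,w}(X_j)$. The differences $p_j-h_j$ all have the same sign. By \eqref{balance},
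\[
\frac1M\sum_j|p_j-h_j|=\Big|\tau-\frac1M\sum_jh_j\Big|\leq\Big|\tau-\frac1M\sum_jg_j\Big|+\frac1M\sum_j|h_j-g_j|.
\]
The first term on the right has mean at most $1/(2\sqrt M)$. Since $|e_j|\leq1$ and $M\geq2$, we have $W\leq2E(M^{-1}\sum_j|e_j|)$. The triangle inequality now gives \eqref{Wbound}.

\section{Theory for the pilot procedure}
\label{apppilot}
Given the pilot units, the remaining units are exchangeable and $h$ is fixed. Exact coverage therefore follows from Result \ref{rvalid}.

Consistency of $h$ is a variant of the standard argument for histograms \cite{Devroye}. For a cell $I$, let $n_I$ be its number of pilot units, and let $g_I=E\{g(X)\mid X\in I\}$. Let $g_\Pi$ be the function equal to $g_I$ on $I$. As $|h-g_\Pi|\leq1$,
\[
\int|h-g_\Pi|\,dP_X\leq\sum_I\Big|P_X(I)-\frac{n_I}{n_0}\Big|+\frac1{n_0}\sum_I\Big|\sum_{i:X_i\in I}\{1(S_i\leq\tilde q)-g_I\}\Big|,
\]
where $i$ ranges over the pilot units.

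The sets $\{i:S_i\leq\tilde q\}$ and $\{i:S_i\leq q\}$ are nested. Replacing $\tilde q$ by $q$ therefore changes the right side by at most $n_0^{-1}|\lceil n_0\tau\rceil-\#\{i:S_i\leq q\}|$, which has mean $O(n_0^{-1/2})$. After this replacement, each of the two terms has mean at most
\[
\sum_I\{P_X(I)/n_0\}^{1/2}\leq(|\Pi|/n_0)^{1/2}.
\]
Also $E|g_\Pi(X)-g(X)|\to0$ by martingale convergence. Hence $E|h(X)-g(X)|\to0$.

Now apply Appendix \ref{appvar} conditionally on the pilot, with $n-n_0$ in place of $n$. By \eqref{Wbound}, $E(W)\to0$. The labelled fraction still tends to $\gamma$, because $n_0/n\to0$. Averaging over the pilot gives
\[
\limsup nE(\Delta^2)\leq V(\gamma).
\]
It follows that $\limsup n\Var(C)\leq V(\gamma)$ and $E(A)\to0$. Result \ref{rinfo}(a), proved next, gives the matching lower bound. This proves Result \ref{rpilot}.

\section{Theory for arbitrary valid procedures}

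\subsection{The information inequality}
\label{appinfo}
Let $\gamma_n=n/(n+N)$, and define
\[
\psi(x,y)=\varphi^*(x,y)-(1-\gamma_n)g(x)-\gamma_n\tau.
\]
Then $|\psi|\leq1$, $E(\psi)=0$ and $E(\psi\mid X)=\gamma_n\{g(X)-\tau\}$. Direct calculation gives
\[
\int\varphi^*\psi\,dP=V_n,\qquad
nE(\psi^2)+N\,E\{E(\psi\mid X)^2\}=nV_n.
\]

Let $Q$ have density $1-\varepsilon\psi$ with respect to $P$. Let $\Lambda$ be the likelihood ratio of $Q$ to $P$ for the labelled and unlabelled data. It is a product of independent factors $1-\varepsilon\zeta$, where $\zeta=\psi$ for a labelled unit and $\zeta=E(\psi\mid X)$ for an unlabelled one. In both cases $|\zeta|\leq1$ and $E(\zeta)=0$. Each factor thus has second moment $1+\varepsilon^2E(\zeta^2)$, and fourth moment at most $1+11\varepsilon^2E(\zeta^2)$. Therefore
\begin{equation}
E(\Lambda)=1,\qquad E(\Lambda^2)\leq\exp(n\varepsilon^2V_n),\qquad E(\Lambda^4)\leq\exp(11n\varepsilon^2V_n).
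\label{moments}
\end{equation}

For any realisation of the data,
\[
\int\varphi\,dQ=C-\varepsilon\int\varphi\psi\,dP\leq C-\varepsilon V_n+\varepsilon A.
\]
Validity at $Q$ says that $E(\Lambda\int\varphi\,dQ)\geq\tau$. Hence
\begin{equation}
E\{\Lambda(C-\tau+\varepsilon A)\}\geq\varepsilon V_n.
\label{key}
\end{equation}
Writing $\Lambda=1+(\Lambda-1)$ and applying the Cauchy--Schwarz inequality gives \eqref{info}.

For (a) and (b) we may suppose that $V=V(\gamma)>0$. Take $\varepsilon=u/\sqrt n$, with $u>0$ fixed. Since $0\leq A\leq1$, the condition $E(A)\to0$ implies $\|A\|_2\to0$.

Under the condition in (a), multiplying \eqref{info} by $\sqrt n$ gives
\[
\liminf\sqrt n\,\sd(C)\geq uV\{\exp(u^2V)-1\}^{-1/2}.
\]
The right side tends to $\sqrt V$ as $u\to0$.

For (b), apply the Cauchy--Schwarz inequality directly to \eqref{key}. This gives $\liminf\sqrt n\,\|C-\tau\|_2\geq uV\exp(-u^2V/2)$, and we take $u=V^{-1/2}$.

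\subsection{Lower bound for the expected size}
\label{applower}
With $s=1/f$ we have $q>0$ and $\varphi^*=1(qf\geq1)$. Define
\[
B=L-L^*-q(C-\tau)=\iint(\varphi-\varphi^*)(1-qf)\,d\nu\,dP_X.
\]
The integrand is nonnegative. Where $f>0$ we have $(1-qf)\,d\nu\,dP_X=(s-q)\,dP$, and so
\begin{equation}
B=\int|\varphi-\varphi^*|\,|s-q|\,dP+\iint_{f=0}\varphi\,d\nu\,dP_X.
\label{B}
\end{equation}

For $-\tau\leq z\leq1-\tau$, let
\[
\ell(z)=\int_\tau^{\tau+z}\{F^{-1}(t)-q\}\,dt.
\]
This is nondecreasing in $|z|$ on each side of zero. By the assumption on $F^{-1}$, there is a function $\rho(\eta)$, tending to zero with $\eta$, such that
\begin{equation}
|\ell(z)-\lambda z^2/2|\leq\rho(\eta)\,\lambda z^2/2\qquad\text{for }|z|\leq\eta.
\label{quad}
\end{equation}
Together with monotonicity, this gives $\ell(z)\geq cz^2$ throughout, for some $c>0$ depending on $P$.

Let $A_+=\int_{s>q}\varphi\,dP$ and $A_-=\int_{s\leq q}(1-\varphi)\,dP$. Then $A=A_++A_-$ and $C-\tau=A_+-A_-$. Almost surely $S=F^{-1}(T)$ with $T$ uniform. For given $A_+$ and $A_-$, the first integral in \eqref{B} is therefore smallest when the added and removed mass lies next to $T=\tau$. Thus $B\geq\ell(A_+)+\ell(-A_-)$, and for small $\eta$,
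\begin{equation}
B\geq cA^2,\qquad B\geq\tfrac12\lambda\{1-\rho(\eta)\}(C-\tau)^2\,1(A\leq\eta).
\label{Blower}
\end{equation}

Validity at $P$ gives $E(C)\geq\tau$. So both terms on the right of
\[
E(L)-L^*=q\{E(C)-\tau\}+E(B)
\]
are nonnegative. This proves \eqref{price} when $V=V(\gamma)=0$, so suppose that $V>0$.

It suffices to consider a subsequence along which $n\{E(L)-L^*\}$ is bounded. Along it, $E(C)-\tau=O(1/n)$ and $E(A^2)=O(1/n)$. Put $\delta=\sqrt n(C-\tau)$. Then $E(\delta)\to0$, and $\|\delta\|_2\leq\sqrt n\|A\|_2$ is bounded. Taking $\varepsilon=u/\sqrt n$ in \eqref{key} gives
\[
uV_n\leq E(\delta)+uE(\Lambda A)+E\{(\Lambda-1)\delta\,1(A>\eta)\}+E\{(\Lambda-1)\delta\,1(A\leq\eta)\}.
\]
The first term tends to zero. So does the second, as $E(\Lambda A)\leq\|\Lambda\|_2\|A\|_2$. The third is at most $\|\Lambda-1\|_4\|\delta\|_2\Pr(A>\eta)^{1/4}$, which tends to zero by \eqref{moments}. Applying the Cauchy--Schwarz inequality to the fourth term, we obtain
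\[
\liminf\|\delta\,1(A\leq\eta)\|_2\geq uV\{\exp(u^2V)-1\}^{-1/2}.
\]
Letting $u\to0$ and using \eqref{Blower} gives $\liminf nE(B)\geq\frac12\lambda\{1-\rho(\eta)\}V$. Letting $\eta\to0$ proves \eqref{price}.

\subsection{Attainment of the bound}
\label{appupper}
For the adjusted set $E(C)=\tau$ exactly, so that $E(L)-L^*=E(B)$. Fix a small $\eta<\min(\tau,1-\tau)$.

Suppose first that $\Delta\leq\eta$. By \eqref{sandwich}, $\varphi=0$ wherever $f=0$, because there $F(s)=1>T^+$. Equations \eqref{sandwich} and \eqref{B} then give
\[
B\leq\ell\{(T^+-\tau)_+\}+\ell\{-(\tau-T^-)_+\}.
\]
The second term vanishes unless $T^-<\tau$. In that case $a-1\leq G$, and so $(T^+-\tau)_+\leq\Delta_0$, where $\Delta_0=T_{(G+3)}-\tau$. In either case \eqref{quad} gives
\[
B\leq\tfrac12\lambda\{1+\rho(\eta)\}(\Delta^2+\Delta_0^2).
\]
By \eqref{order} with $J=3$, $E(\Delta_0^2)=O(n^{-2})$.

When $\Delta>\eta$, we use the fact that $B$ is at most $q$ plus the total mass of $\nu$. By \eqref{pointwise}, $n\Delta\leq|D|+4+Zn^{3/4}$. So $\Delta>\eta$ requires either $Z\geq\eta n^{1/4}/2$ or $|D|+4\geq n\eta/2$. The first event has probability $O(n^{-2})$, since $E(Z^8)\leq c$.

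For the second event, note that
\[
|D|\leq|K-m\tau|+\Big|\sum_{i\leq m}1(T_i\leq\tau)-m\tau\Big|.
\]
Given the unordered pool, $K$ is the total of a simple random sample of $m$ values in $[0,1]$, and it has mean $m\tau$. Hoeffding's inequality holds for sampling both with and without replacement \cite{Hoeffding}. It shows that each term exceeds $x$ with probability at most $2\exp(-2x^2/m)$. Thus $\Pr(\Delta>\eta)=O(n^{-2})$.

These bounds do not depend on the working model, so they also hold for the pilot procedure, with $n-n_0$ in place of $n$. For that procedure $\limsup nE(\Delta^2)\leq V(\gamma)$ by Appendix \ref{apppilot}. For the working model implied by $f$, the same follows from \eqref{Wbound} and \eqref{delta}. Hence
\[
\limsup nE(B)\leq\tfrac12\lambda\{1+\rho(\eta)\}V(\gamma).
\]
Letting $\eta\to0$, and combining with \eqref{price}, completes the proof of Result \ref{rsize}.

\end{document}
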